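\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\title{Strong Coupling of the $J/\psi$ to Charmed Mesons:\\
Two-Sided Bounds from $e^+e^-$ Annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}\noindent
We bound the strong coupling $g_{DD\psi}$ of the $J/\psi$ to two $D$ mesons
from both sides, without a model for the mesons and without an extrapolation
ansatz. For this coupling, the constituent-quark dispersion approach
($26.04\pm1.43$) and QCD sum rules ($11.6\pm1.8$) disagree by more than a
factor of two. Our inputs are analyticity, charm conservation, measured
$e^+e^-$ cross sections up to $4.26$~GeV, and an explicit hypothesis limiting
the $D\bar D$ cross section at higher energies. If that cross section stays
below a power law joining the charm region to the Belle limit at $10.58$~GeV,
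and below the counting-rule continuation of that limit afterwards, then
$23.7\le g_{DD\psi}\le51.1$. This excludes both the sum-rule values and
vector-meson dominance. A much weaker hypothesis still gives
$g_{DD\psi}\ge14.8$. The same inputs fix the slope of the charm form factor of
the $D$ meson to $14\%$ and $22\%$, respectively.
\end{abstract}

\section{Ingredients: strong coupling, charm form factor, and cross sections}

We study the \emph{strong coupling} $g_{DD\psi}$ in the normalization of Lucha,
Melikhov, Sazdjian and Simula~\cite{LMSS},
$$\langle D(p_2)\,\psi(q)|D(p_1)\rangle=-\frac{g_{DD\psi}}{2}\,(p_1+p_2)^\mu\,
\varepsilon^*_\mu(q)\ ,\qquad q=p_1-p_2\ .$$
Much of the literature omits the factor $\frac12$; values taken from it are
doubled below. The \emph{charm form factor} $F$ of the $D$ meson is defined by
$$\langle D(p_2)|\bar c\,\gamma_\mu\,c|D(p_1)\rangle=F(t)\,(p_1+p_2)_\mu\ ,
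\qquad t=q^2\ ,$$
and charm conservation gives $F(0)=1$. The coupling is proportional to the
\emph{residue} at the $J/\psi$ pole,
\begin{equation}\label{res}
r\equiv\lim_{t\to M_\psi^2}\Bigl(1-\frac{t}{M_\psi^2}\Bigr)F(t)
=\frac{g_{DD\psi}\,f_\psi}{2\,M_\psi}\ ,
\end{equation}
where $f_\psi$ is the $J/\psi$ decay constant. Vector-meson dominance is the
assertion $r=1$.

Like the calculations with which we compare, we assume isospin symmetry and the
Zweig rule. The $J/\psi$ and $\psi'=\psi(2S)$ are then stable, and we adopt the
standard \emph{analytic structure}: $F$ is real analytic in the plane cut along
$t\ge4M_D^2$, apart from simple poles at $M_\psi^2$ and $M_{\psi'}^2$; it is
continuous up to either edge of the cut and polynomially bounded at infinity.
An anomalous threshold would require a vertex joining the $D$ to two hadrons
with $m_1^2+m_2^2<M_D^2$. There is none, since one of the two must carry charm.
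We assume nothing about the $\psi'$ residue, the phase of $F$, or its zeros.

With $F_q$ the contribution of the light valence antiquark, the electromagnetic
form factors are
$$F_{D^+}=\tfrac23\,F+\tfrac13\,F_q\ ,\qquad
F_{D^0}=\tfrac23\,F-\tfrac23\,F_q\ ,\qquad\mbox{so that}\qquad
F=F_{D^+}+\tfrac12\,F_{D^0}\ .$$
(The omitted coupling of the photon to light sea quarks violates the Zweig rule
and also vanishes in the SU(3) limit.) On the cut, put $k=\sqrt{t-4M_D^2}$ and
$\beta=k/\sqrt t$. The Born \emph{cross sections} $\sigma_+$ and $\sigma_0$ for
$e^+e^-\to D^+D^-$ and $D^0\bar D^0$, divided by
$4\pi\alpha^2/(3t)=86.85\;\mbox{nb}\,\mbox{GeV}^2/t$, are
$R_{+,0}=\frac14\,\beta^3\,|F_{D^+,D^0}|^2$. The triangle and Cauchy--Schwarz
inequalities therefore give
\begin{equation}\label{S}
S(k)\equiv t\,\beta^{3/2}\,|F(t)|\ \le\ t\,\bigl(2\sqrt{R_+}+\sqrt{R_0}\bigr)
\ \le\ t\,\sqrt{5\,(R_++R_0)}\ .
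\end{equation}
Upper limits on cross sections thus yield a \emph{ceiling} $\bar S(k)\ge S(k)$,
whatever the size of $F_q$.

\section{Cross-section-based dispersion approach}

Let the ceiling $\bar S$ be piecewise continuous, bounded, and bounded away from
zero. The variable $\kappa=\sqrt{4M_D^2-t}$ maps the cut plane onto the
half-plane ${\rm Re}\,\kappa>0$, with the cut at $\kappa=\pm{\rm i}k$. Let
$\kappa_0,\kappa_1,\kappa_2$ be the images of $t=0,M_\psi^2,M_{\psi'}^2$. We also
use the unit disc, with
$$z=\frac{\kappa_0-\kappa}{\kappa_0+\kappa}\ ,\qquad a=z(\kappa_1)\ ,\qquad
b=z(\kappa_2)\ .$$
Introduce three functions analytic in the half-plane:
$$B=\frac{\kappa-\kappa_1}{\kappa+\kappa_1}\,
\frac{\kappa-\kappa_2}{\kappa+\kappa_2}=\frac{a-z}{1-az}\,\frac{b-z}{1-bz}\ ,\qquad
\phi=\kappa^{3/2}(\kappa+\kappa_0)^{1/2}\ ,\qquad
L(\kappa)=\frac{2\kappa}{\pi}\int_0^\infty\!{\rm d}k\,
\frac{\ln\bar S(k)}{k^2+\kappa^2}\ .$$
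The factor $B$ cancels both poles and has unit modulus on the cut. There,
$|\phi|=k^{3/2}\,t^{1/4}$, so $|B\phi F|=S$. Being polynomially bounded in the
half-plane and bounded on its edge, $B\phi F$ is bounded, by the
Phragm\'en--Lindel\"of theorem. Since
$2\kappa/(k^2+\kappa^2)=(\kappa+{\rm i}k)^{-1}+(\kappa-{\rm i}k)^{-1}$, the real
part of $L$ is the Poisson integral of $\ln\bar S(|k|)$. Hence
\begin{equation}\label{h}
h(z)\equiv B\,\phi\,{\rm e}^{-L}\,F
\end{equation}
is bounded and analytic in the disc, is real for real $z$, and has modulus
$S/\bar S\le1$ almost everywhere on the circle. Thus $|h|\le1$ throughout.

Write $L_i=L(\kappa_i)$. The normalization $F(0)=1$ fixes $h(0)$. The pole term
$F\simeq r\,M_\psi^2/(\kappa^2-\kappa_1^2)$ relates $h(a)$ to $r$. Explicitly,
\begin{equation}\label{etaN}
h(0)=\eta\equiv\sqrt2\,a\,b\,\kappa_0^2\,{\rm e}^{-L_0}\ ,\qquad r=N\,h(a)\ ,\qquad
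N\equiv\frac{4}{M_\psi^2}\sqrt{\frac{\kappa_1}{\kappa_0+\kappa_1}}\,
\frac{\kappa_1+\kappa_2}{\kappa_1-\kappa_2}\,{\rm e}^{L_1}\ .
\end{equation}
A valid ceiling must have $\eta\le1$; all of ours have $\eta<1$.

To limit $h(a)$, let $\langle f,g\rangle$ denote the mean of $f\,g^*$ over the
unit circle, and define
$$u_\pm=\frac{1\pm\eta z}{1-az}\ ,\qquad
v_\pm=\frac{\eta\pm z}{1-az}=\eta+(a\eta\pm1)\sum_{n\ge1}a^{n-1}z^n\ ,\qquad
\delta_\pm=u_\pm h-v_\pm\ .$$
Because $\delta_\pm(0)=0$, Parseval's identity gives
$\langle\delta_\pm,v_\pm\rangle=(a\eta\pm1)\,\delta_\pm(a)/a$, a real number. On
the circle, $|v_\pm|=|u_\pm|$. Expanding $\|v_\pm+\delta_\pm\|^2$, we find
\begin{equation}\label{id}
\|u_\pm h\|^2-\|u_\pm\|^2=\frac{2\,(a\eta\pm1)}{a}\,\delta_\pm(a)
+\|\delta_\pm\|^2\ .
\end{equation}
The left-hand side is not positive. Since $a\eta<1$, this forces
$\delta_+(a)\le0\le\delta_-(a)$. Dividing by $u_\pm(a)>0$ yields the
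\emph{two-sided bound}
\begin{equation}\label{bound}
\boxed{\ N\,\frac{\eta-a}{1-a\,\eta}\ \le\ \frac{g_{DD\psi}\,f_\psi}{2\,M_\psi}\
\le\ N\,\frac{\eta+a}{1+a\,\eta}\ }\ .
\end{equation}
Two of its features matter below.
\begin{itemize}
\item It is \emph{optimal} among all $F$ with $F(0)=1$ for which $B\phi F$ is
bounded, real analytic, and respects the ceiling. Indeed, the functions
$h=(\eta+cz)/(1+c\eta z)$ with $-1\le c\le1$, inserted in Eq.~(\ref{h}), sweep
out the whole interval.
\item The ceiling needs to hold only \emph{on average}. For bounded $S$,
Eq.~(\ref{id}) proves the upper (lower) bound as soon as the mean of
$S^2/\bar S^2$ over the circle, with weight $|u_+|^2$ ($|u_-|^2$), is at most
one. Local excursions above the ceiling are harmless if they are compensated
elsewhere.
\end{itemize}

The slope $\rho^2\equiv2M_D^2\,F'(0)$ is bounded as well. The Schwarz lemma,
applied to $(h-\eta)/(1-\eta h)$, gives $|h'(0)|\le1-\eta^2$. At $z=0$ we have
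${\rm d}t/{\rm d}z=16M_D^2$ and ${\rm d}\kappa/{\rm d}z=-2\kappa_0$. The
logarithmic derivative of Eq.~(\ref{h}) then leads to
\begin{equation}\label{slope}
\left|\,8\rho^2-\Bigl[\frac72+\frac1a-a+\frac1b-b-2\kappa_0\,L'(\kappa_0)\Bigr]
\right|\le\frac1\eta-\eta\ .
\end{equation}

\section{Ceilings for the charm form factor: data and high-energy tail}

From here on, dimensionful numbers are in the appropriate power of GeV unless
stated otherwise. The masses $M_D=1.86725$ (isospin average), $M_\psi=3.0969$ and
$M_{\psi'}=3.6861$ give
$$\kappa_0=3.7345\ ,\quad\kappa_1=2.0870\ ,\quad\kappa_2=0.5993\ ,\quad
a=0.2830\ ,\quad b=0.7234\ ,$$
\begin{equation}\label{num}
\eta=4.038\,{\rm e}^{-L_0}\ ,\qquad N=0.4509\,{\rm e}^{L_1}\ .
\end{equation}

\emph{Below $3.97$~GeV}, we attribute to $D\bar D$ the entire excess $\Delta R$ of
the inclusive ratio $R$ \cite{BES06,BES02} over the light-hadron continuum
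$R_{uds}=2.141\pm0.025\pm0.085$ \cite{BES06}, and use the last member of
Eq.~(\ref{S}). \emph{From $3.97$ to $4.26$~GeV}, we use its middle member, with
the exclusive Born cross sections derived in Ref.~\cite{DWY} from the CLEO-c
scan~\cite{CLEO}. We divide the range into seven bins. In each, we choose a
constant ceiling that lies above the central values of all these measurements
(Table~\ref{Tab:in}).

\begin{table}[h]\centering\small
\caption{Ceilings $\bar S_j$ in the bins $k_{j-1}<k\le k_j$, with $k_0=0$. The
middle columns give the measurement for which the limit (\ref{S}) is largest in
the bin, and that limit. Pairs denote $(\sigma_+,\sigma_0)$ in nb. The weights
$\omega$ are defined in Eq.~(\ref{L}).}\label{Tab:in}\vspace{1ex}
\begin{tabular}{ccc|clr|rcc}\hline\hline
$j$&$k_j$&$\sqrt{t_j}$&$\sqrt t$&Measurement&Limit&$\bar S_j$&
$\omega(k_j,\kappa_0)$&$\omega(k_j,\kappa_1)$\\\hline
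1&0.30&3.747&3.740&$\Delta R=0.049$&6.9&15&0.0510&0.0909\\
2&0.70&3.800&3.772&$\Delta R=1.798$&42.7&43&0.1180&0.2060\\
3&1.00&3.866&3.860&$\Delta R=0.230$&16.0&18&0.1666&0.2845\\
4&1.34&3.968&3.930&$\Delta R=1.04$&35.2&36&0.2193&0.3634\\
5&1.50&4.024&4.010&$(0.090,\,<0.044)$&5.6&8&0.2431&0.3967\\
6&1.80&4.146&4.060&$(0.558,\,0.443)$&15.5&17&0.2859&0.4531\\
7&2.05&4.260&4.180&$(0.169,\,0.144)$&9.4&10&---&---\\\hline\hline
\end{tabular}\end{table}

\emph{Above $4.26$~GeV}, we need a hypothesis. Some such input is unavoidable: as
the ceiling there is raised, $\eta$ drops below $a$ and the optimal interval
(\ref{bound}) comes to contain zero. Note that $S^2$ is proportional to
$t^3\sigma$, which the quark-counting rule makes constant up to logarithms. Three
facts guide our choice.
\begin{itemize}
\item The last CLEO-c point, $(\sigma_+,\sigma_0)=(0.048,0.036)$~nb at $4.26$~GeV,
corresponds to $S\le5.2$.
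\item Belle finds $\sigma_+<0.04$~pb at $10.58$~GeV, at $90\%$ confidence
level~\cite{Belle}. If $\sigma_0$ obeys the same limit, as expected when the
photon couples mainly to the charm quark, then $S\le2.41$ at $k=9.9$.
\item Asymptotically, perturbative QCD \cite{LB} gives
$S\simeq8\pi\alpha_s f_D^2$, which is about $0.2$ for $\alpha_s=0.2$.
\end{itemize}
We consider an \emph{interpolating} hypothesis (H) and a weaker \emph{plateau}
hypothesis (H$'$):
$$
\mbox{(H)}\quad\bar S=\begin{cases}10\ ,&2.05<k\le2.5\ ,\\25/k\ ,&2.5<k\le10\ ,\\
2.5\ ,&k>10\ ,\end{cases}\qquad\quad
\mbox{(H$'$)}\quad\bar S=\begin{cases}10\ ,&2.05<k\le10\ ,\\2.5\ ,&k>10\ .
\end{cases}$$
For equal cross sections in the two charge modes, (H) allows each to be $130$,
$88$, $39$, $5.9$ and $0.044$~pb at $4.415$, $4.6$, $4.95$, $6$ and $10.58$~GeV.
Hypothesis (H$'$) allows $0.69$~pb at $10.58$~GeV, seventeen times the Belle
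limit.

\section{Strong coupling $g_{DD\psi}$ and charm radius of the $D$ meson}

For these ceilings, an integration by parts gives $L$ in closed form:
\begin{equation}\label{L}
L(\kappa)=\ln10+\sum_{j=1}^6\omega(k_j,\kappa)\ln\frac{\bar S_j}{\bar S_{j+1}}
-T(\kappa)\ ,\qquad\omega(k,\kappa)\equiv\frac2\pi\arctan\frac k\kappa\ .
\end{equation}
In terms of ${\rm Ti}_2(x)=\int_0^x{\rm d}y\,(\arctan y)/y$, the tail term is
$$T_{\rm H}=\frac2\pi\Bigl[{\rm Ti}_2\Bigl(\frac{\kappa}{2.5}\Bigr)
-{\rm Ti}_2\Bigl(\frac{\kappa}{10}\Bigr)\Bigr]\ ,\qquad
T_{{\rm H}'}=\bigl[1-\omega(10,\kappa)\bigr]\ln4\ .$$
At $\kappa=\kappa_0$ and $\kappa=\kappa_1$, respectively,
$$\sum_j=0.2318,\ 0.3744\ ,\qquad T_{\rm H}=0.5748,\ 0.3658\ ,\qquad
T_{{\rm H}'}=0.3154,\ 0.1816\ .$$
To convert $r$ into $g_{DD\psi}$ we take $f_\psi=405$~MeV, as in
Ref.~\cite{LMSS}, so that $2M_\psi/f_\psi=15.29$. The error of $7$~MeV on $f_\psi$
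rescales the couplings by $1.7\%$ and does not affect $r$. Equations
(\ref{bound}) and (\ref{num}) now yield
\begin{itemize}
\item for the interpolating hypothesis (H),
\begin{equation}\label{main}
1.55\le r\le3.34\ ,\qquad23.7\le g_{DD\psi}\le51.1\ ,
\end{equation}
\item and, for the plateau hypothesis (H$'$),
\begin{equation}\label{weak}
0.97\le r\le3.52\ ,\qquad14.8\le g_{DD\psi}\le53.8\ .
\end{equation}
\end{itemize}

The dependence on the input is explicit. Multiplying $\bar S^2$, that is, the
admitted cross section, by $\lambda$ for $k\le k_6$ adds
$\frac12\,\omega(k_6,\kappa)\ln\lambda$ to $L(\kappa)$. Doing so for $k>k_6$ adds
$\frac12\,[1-\omega(k_6,\kappa)]\ln\lambda$. Table~\ref{Tab:out} shows the outcome
for $\lambda=2$.

\begin{table}[h]\centering\small
\caption{The bound (\ref{bound}) for several ceilings. Intervals are rounded
outwards.}\label{Tab:out}\vspace{1ex}
\begin{tabular}{lcccccc}\hline\hline
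Ceiling&$L_0$&$L_1$&$\eta$&$N$&$r$&$g_{DD\psi}$\\\hline
(H)&1.9596&2.3112&0.569&4.548&1.55--3.34&23.7--51.1\\
(H), $\bar S^2$ doubled below 4.15 GeV&2.0587&2.4682&0.515&5.321&1.44--3.71&22.1--56.8\\
(H), $\bar S^2$ doubled above 4.15 GeV&2.2071&2.5008&0.444&5.497&1.01--3.56&15.5--54.4\\
(H$'$)&2.2190&2.4954&0.439&5.468&0.97--3.52&14.8--53.8\\
(H$'$), $\bar S^2$ doubled below 4.15 GeV&2.3181&2.6525&0.398&6.398&0.82--3.92&12.6--59.9\\
\hline\hline\end{tabular}\end{table}

Doubling below $4.15$~GeV places the ceilings at least two standard deviations
above the measurements listed for bins 1--6, yet it weakens the lower bound
(\ref{main}) by only $7\%$. That bound is thus insensitive to experimental
errors, and to the region near threshold where Coulomb effects and the
$D^+$--$D^0$ mass difference distort the cross sections. It is controlled by the
smallness of $D\bar D$ production at high energy.

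This can be turned into a statement that does not assume (H). Taking
$\lambda=2.7$ for $k>k_6$ gives $\eta=0.399$, $N=5.97$ and $r\ge0.78$. Hence, given
bins 1--6, the central sum-rule value $r=0.76$ requires $S^2$ to exceed the
ceiling (H) by more than a factor $2.7$ somewhere above $4.15$~GeV.

For the slope, differentiation of Eq.~(\ref{L}) gives
$$-2\kappa_0L'(\kappa_0)=\frac2\pi\sum_{j=1}^6\sin\bigl[\pi\,\omega(k_j,\kappa_0)\bigr]
\ln\frac{\bar S_j}{\bar S_{j+1}}+2\kappa_0T'(\kappa_0)\ .$$
The first term equals $0.414$. The second equals $0.794$ for (H) and $0.578$ for
(H$'$). Equation~(\ref{slope}) then confines $\rho^2$ to the ranges
$$\rho^2=1.08\pm0.15\quad\mbox{(H)}\ ,\qquad\rho^2=1.05\pm0.23\quad\mbox{(H$'$)}\ .$$
The mean square charm radius $6F'(0)=3\rho^2/M_D^2$ lies between $0.031$ and
$0.042\;\mbox{fm}^2$ for (H), and between $0.027$ and $0.043\;\mbox{fm}^2$ for
(H$'$). A lattice result outside one of these ranges would refute the
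corresponding input.

\section{Comparison with earlier work, limitations, and conclusions}

Table~\ref{Tab:cmp} sets our intervals beside earlier predictions. Under (H), the
discrepancy pointed out in Ref.~\cite{LMSS} is decided for $g_{DD\psi}$: the
coupling is at least twice the central sum-rule values. It also exceeds the
vector-meson-dominance value, a common input to charmed-meson loop calculations,
by at least $55\%$. Of the predictions listed, only that of Ref.~\cite{LMSS}
survives, and it lies near the lower end of the allowed range. Under (H$'$), the
central sum-rule values remain excluded, but vector-meson dominance does not.

\begin{table}[h]\centering\small
\caption{Values of $g_{DD\psi}$ in a common normalization, with the residues
(\ref{res}) that they imply.}\label{Tab:cmp}\vspace{1ex}
\begin{tabular}{lcc}\hline\hline
Approach&$g_{DD\psi}$&$r$\\\hline
QCD sum rules \cite{Mat,Bracco}&$11.6\pm1.8$&$0.76\pm0.12$\\
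QCD sum rules \cite{Lu}&$\approx10$&$\approx0.65$\\
Vector-meson dominance \cite{VMD,Bracco}&$15.3$&$1$\\
Constituent-quark dispersion approach \cite{LMSS}&$26.04\pm1.43$&$1.70\pm0.09$\\
This work, (H)&23.7--51.1&1.55--3.34\\
This work, (H$'$)&14.8--53.8&0.97--3.52\\\hline\hline
\end{tabular}\end{table}

The mathematical tools are classical. For a pointwise ceiling,
Eq.~(\ref{bound}) is the Schwarz--Pick lemma, and extremal problems of this kind
entered particle physics with Meiman and Okubo~\cite{MO}. De Rafael and
Taron~\cite{dRT} applied them to a heavy-flavour form factor with subthreshold
quarkonium poles, using the inclusive current correlator as input; the role of
these poles had been stressed in Ref.~\cite{GM}. Timelike modulus data have been
exploited for light mesons, for instance in Refs.~\cite{BL,ACD}. Fits to the
$D\bar D$ line shape include the nearby $\psi'$ pole \cite{ST,Lichard}. What we
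add is the observation that exclusive $D\bar D$ production is so weak that $\eta$
exceeds $a$, which forces the $J/\psi$ residue to be large, together with the
resulting bounds. We know of no earlier bound on $g_{DD\psi}$ from these data.

The result has three limitations. First, while the inequality (\ref{bound}) is
exact within the setting of Sec.~1, the numerical intervals are conditional on
(H) or (H$'$), which we have motivated but not proved. They are not confidence
intervals. Second, they are much wider than the error quoted in
Ref.~\cite{LMSS}, which, however, is obtained with model wave functions and a
chosen extrapolation formula. The BESIII exclusive scan from $3.80$ to
$4.95$~GeV~\cite{BESIII} has not been used here; it can test the first stretch of
(H) and replace the generous inclusive ceilings of bins 3 and 4. Third, we have
treated one coupling only. The form factors containing $g_{DD^*\psi}$ and
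$g_{D_sD_s\psi}$ have cuts starting at $4M_D^2$, below their own production
thresholds, so cross sections alone do not supply a ceiling for them.

\end{document}
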